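\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\noindent{\LARGE\bf Quantum local conservation laws\\ of the two-dimensional O($N$) sigma model\par}

\vspace{8mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We find all translation-invariant local conserved charges of the two-dimensional O($N$) sigma model,
for every $N\geqslant3$ and to all orders of renormalized weak-coupling perturbation theory.
Apart from the generators of rotations, there is exactly one charge of each odd spin in each light-cone direction,
and these charges commute.
Anomaly counting had reached only the spins three and five.
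We replace it by the consistency condition with the spin-three charge
and prove that this condition admits no nontrivial anomaly of odd spin.
}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Noether's theorem assigns a local conservation law to each variational symmetry of a classical field theory,
but this law need not survive quantization.
Renormalization adds an anomaly to the continuity equation,
and the law is retained only if the anomaly is a total divergence at every order.
The question is especially important in two dimensions,
where charges of higher spin force the scattering to factorize~\cite{Parke,ZZ}.
Since anomalies can hardly be computed beyond the lowest orders,
one usually follows Polyakov~\cite{Pol77} and Goldschmidt and Witten~\cite{GW}
and compares the number of possible anomalies with the number of total divergences.
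This counting works only for the first few spins~\cite{EHMM,EKMY}.
Results for all spins are known for the sine-Gordon and massive Thirring models~\cite{LS78} and for affine Toda theories~\cite{FF}.

Our subject is the O($N$) sigma model, $N\geqslant3$.\footnote{%
For $N=2$ the model is free, and our completeness statement fails.}
Its field~$n$ takes values in the unit sphere $S^d$, $d=N-1$.
In the light-cone variables $(x,y)$, the action is $S=\frac12\int n_x\cdot n_y\,{\rm d}x\,{\rm d}y$, and the field equation is
\[
\mathcal L\colon\quad n_{xy}+(n_x\cdot n_y)n=0.
\]
The function $T=n_x\cdot n_x$ satisfies $\D_yT=0$ on~$\mathcal L$,
so every differential polynomial in~$T$ is a classical conserved density.
A density containing $s+1$ differentiations in~$x$ gives a charge of spin~$s$.

The charge $\int T^2{\rm d}x$ of spin three survives quantization~\cite{GW,Pol77},
and so does the first nonlocal charge~\cite{Luscher}.
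Komatsu, Mahajan and Shao~\cite{KMS} turned the counting into an index and obtained a charge of spin five.
For $N=3$, their lower bounds on the number of charges of spins $3$, $5$, $7$, $9$, $11$ are $1$, $1$, $0$, $-4$, $-11$,
so they give no information about the last three.
The closest result for all spins is due to Lowenstein and Speer~\cite{LS79},
who constructed infinitely many conserved currents in the renormalized $1/N$ expansion.
That result concerns formal series in~$1/N$ and does not specialize to a given~$N$, such as $3$ or~$4$.
For a trigonometric deformation of the model, local charges have been studied through screening operators
in a conjectural dual description~\cite{FL,LSp}.
To our knowledge, it was open whether infinitely many local charges survive in the weak-coupling expansion at fixed~$N$,
and neither commutativity nor completeness had been established in either expansion.

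We settle these questions in the weak-coupling expansion.
For each odd~$s$, the charge $\int T^{(s+1)/2}{\rm d}x$ has a quantum counterpart to all orders,
and these counterparts commute (Theorem~\ref{thm:existence}).
Together with their mirror images and the rotations, they exhaust the translation-invariant local charges (Theorem~\ref{thm:main}).
Two facts from renormalization theory are quoted.
The first is the anomalous Ward identity with its consistency condition.
The second, needed only for completeness, is the nonvanishing of the one-loop trace anomaly.

The paper is organized as follows.
Section~\ref{sec:classical} describes the classical conservation laws.
Section~\ref{sec:Hopf} collects properties of the Hopf flows that they induce on~$T$.
In Section~\ref{sec:anomalies} we prove that no nontrivial anomaly of odd spin is invariant under the spin-three flow.
The quantum charges are constructed in Section~\ref{sec:quantum}, and their completeness is proved in Section~\ref{sec:complete}.
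Section~\ref{sec:conclusion} discusses the method and its limits.

\section{Classical conservation laws}\label{sec:classical}

Let $\pi=(\pi^1,\dots,\pi^d)$ be normal coordinates at a pole of the sphere.
As usual in perturbation theory, functions on the sphere are formal power series in~$\pi$ with complex coefficients.
They are acted on by $\g=\mathfrak{so}(N)$ and by the stabilizer ${\rm O}(d)$ of the pole,
and \emph{invariant} means invariant under both.
A density is a polynomial in derivatives of~$\pi$ with such coefficients.
Its \emph{biweight} $(p,q)$ counts the differentiations in~$x$ and in~$y$.
Let $\mathcal O_{p,q}$ be the space of densities of biweight $(p,q)$ restricted to~$\mathcal L$.

Put $k_j=\nabla_x^jn_x$, $k=k_0$ and $b=n_y$, where $\nabla$ is the Levi-Civita connection.
Elements of $\mathcal O_{p,0}$ and $\mathcal O_{p,1}$ are polynomials in the~$k_j$, linear in~$b$ in the second case,
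whose coefficients are formal tensor fields. On~$\mathcal L$ we have
\begin{gather}\label{eq:rules}
\nabla_xb=0,\quad \nabla_yk_0=0,\quad
\nabla_yk_{j+1}=\nabla_x\nabla_yk_j+(k\cdot k_j)b-(b\cdot k_j)k.
\end{gather}
The total derivative~$\D_x$ is injective on these spaces for $p\geqslant1$.

Let $\mathcal K$ be the polynomial algebra in the components of $k_0,k_1,\ldots\in\C^d$, with $\D_xk_j=k_{j+1}$.
We assign to~$k_j$ the \emph{weight} $j+1$, the \emph{degree}~$1$ and the \emph{differential degree}~$j$.
A subscript on a space denotes the weight.
The invariant densities form the algebra $\mathcal I^0=\mathcal K^{{\rm O}(d)}$
and the space~$\mathcal I^1$ of ${\rm O}(d)$-invariant polynomials that are linear in~$b$.
We set $T_j=\D_x^jT$ and $\mathcal T=\C[T,T_1,\dots]\subset\mathcal I^0$.
We sometimes write $k=(k^+,k^-,k_\perp)$ with $T=k^+k^-+k_\perp\cdot k_\perp$.
Restriction to the \emph{slice} $k=(1,T,0)$ maps~$\mathcal K$ onto~$\mathcal T$, commutes with~$\D_x$ and is the identity on~$\mathcal T$.

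Following Pohlmeyer~\cite{Pohl}, we pass to the arc length of the curves $y={\rm const}$.
Adjoin $\rho^{\pm1}$ with $\rho^2=T$, and put $\p=\rho^{-1}\D_x$, $e=k/\rho$ and $e_j=\p^je$.
This triangular change of variables gives
\[
\mathcal K[\rho^{\pm1}]=\mathcal R\otimes\mathcal E,\qquad \mathcal R=\C[\rho^{\pm1},T_1,T_2,\dots],
\]
where $\mathcal E$ is generated by the~$e_j$ subject to $e\cdot e=1$ and its differential consequences.
Define~$\mathcal E^0$ and~$\mathcal E^1$ in the same way as~$\mathcal I^0$ and~$\mathcal I^1$.
The operator~$\D_y$ annihilates~$\mathcal R$, commutes with~$\p$,
and acts on the~$e_j$ by~\eqref{eq:rules} with $(k_j,\nabla_x)$ replaced by $(e_j,\p)$.
It lowers the differential degree by one, whereas $\p$ raises it by one and preserves the weight.
Division by~$\rho$ identifies densities of weight $s+1$ modulo~$\D_x$ with elements of weight~$s$ modulo~$\p$.

For $s\geqslant1$, the operator~$\p$ is injective on~$\mathcal R_s$.
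Hence $\mathcal R_s$ is a free graded $\C[\p]$-module,
and any homogeneous lift~$(r_i)$ of a basis of $\mathcal R_s/\p\mathcal R_s$ is its basis.
For each $\C[\p]$-module~$\mathcal M$ we therefore have
\begin{gather}\label{eq:free}
(\mathcal R_s\otimes\mathcal M)/\p(\mathcal R_s\otimes\mathcal M)\simeq\textstyle\bigoplus_i r_i\otimes\mathcal M.
\end{gather}

\begin{lemma}\label{lem:KG}
Let $E\in\mathcal E$ be ${\rm SO}(d)$-invariant and of differential degree $w>0$.

{\rm(i)} If $\D_yE=0$, then $E=0$.

{\rm(ii)} If $E\in\mathcal E^0$, $w$ is odd and $\D_yE\in\p\mathcal E^1$, then $E\in\p\mathcal E^0$.
\end{lemma}

\begin{proof}
Take $b$ to be the last basis vector, write $e=(u,\sqrt{1-u\cdot u})$, and expand in $u_j=\p^ju$.
This embeds~$\mathcal E$ in $\C[[u_0]][u_1,u_2,\dots]$.
Suppose $E\ne0$, and let $E_m$ be its part of lowest degree~$m$ in the~$u_j$.
To leading order, the rotations that move~$b$ are translations of~$u_0$.
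Hence $E_m$ does not depend on~$u_0$, and $1\leqslant m\leqslant w$.

By~\eqref{eq:rules}, $\nabla_yu_j=-u_{j-1}$ for $j\geqslant1$, up to terms of degree at least three.
Thus, to leading order, $\p$ and~$\D_y$ are the reduced total derivatives of the Klein--Gordon equation $u_{\xi y}=-u$,
where $\xi$ is the arc length.
As in~\cite{OP}, we test differential functions on the solutions $\exp(\lambda\xi-\lambda^{-1}y)$.
Substituting $m$ such solutions into the polarization of~$E_m$ gives a tensor-valued polynomial $\hat E(\lambda_1,\dots,\lambda_m)$.
It determines~$E_m$ and is divisible by $\lambda_1\cdots\lambda_m$.
The operators~$\p$ and~$\D_y$ multiply it by $\sum\lambda_i$ and by $-\sum\lambda_i^{-1}$, respectively. This proves~(i).

In case~(ii), $E_m$ is ${\rm O}(d-1)$-invariant, so $m$ is even, and $\hat E\sum\lambda_i^{-1}$ is divisible by $\sum\lambda_i$.
If $m\geqslant4$, then $\sum\lambda_i^{-1}$ does not vanish identically on the hyperplane $\sum\lambda_i=0$,
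and so $\sum\lambda_i$ divides~$\hat E$.
If $m=2$, then $\hat E$ is the scalar product times a symmetric polynomial of odd degree, and the same conclusion holds.
Hence $E_m=\p G_m$, where $G_m$ is a polynomial in the products $u_i\cdot u_j$, $i,j\geqslant1$.
Replacing them by $e_i\cdot e_j$ gives $G\in\mathcal E^0$ such that $E-\p G$ is zero or satisfies the same hypotheses with a larger~$m$.
The process terminates because $m\leqslant w$.
\end{proof}

Applying~\eqref{eq:free} and Lemma~\ref{lem:KG}(i) to $E/\rho$, we obtain the following statement.

\begin{corollary}\label{cor:local}
If $E\in\mathcal K[\rho^{\pm1}]$ is ${\rm SO}(d)$-invariant, has weight at least two, and $\D_yE$ is a total $x$-derivative,
then $E\in\mathcal R+\D_x\mathcal K[\rho^{\pm1}]$.
\end{corollary}

For $s\geqslant1$, let $\Sigma_s$ be the space of conservation laws of spin~$s$.
It consists of the pairs $(E,A)\in\mathcal O_{s+1,0}\times\mathcal O_{s,1}$ with $\D_yE=\D_xA$, modulo the pairs $(\D_xG,\D_yG)$.
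By Shapiro's lemma~\cite{Fuks}, the modules $\mathcal O_{p,0}$ and $\mathcal O_{p,1}$ have no relative Lie algebra cohomology in positive degrees,
either for $(\g,{\rm O}(d))$ or for $(\g,{\rm SO}(d))$.

\begin{proposition}\label{pro:classical}
The space $\Sigma_s$ is naturally isomorphic to $\mathcal T_{s+1}/\D_x\mathcal T_s$.
In particular, its elements are invariant.
The kernel of~$\D_y$ on $\mathcal O_{p,0}$ is~$\mathcal T_p$.
\end{proposition}

\begin{proof}
Filter the densities by the degree in the~$k_j$.
Up to terms of higher degree, $\D_x$ acts only on the~$k_j$, and $\D_y$ acts as~$\nabla_b$ on the coefficients.
Hence the lowest-degree part of~$E$ defines a parallel section of the bundle with fibre $\mathcal K_{s+1}/\D_x\mathcal K_s$.
Parallel sections of tensor bundles over the sphere are $\g$-invariant.
Thus $\g$ strictly raises the induced finite filtration of~$\Sigma_s$.
Since $\g$ is perfect, it acts trivially.
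The vanishing of $H^1(\g,{\rm SO}(d);\mathcal O_{s,0})$ now yields a representative with $E\in\mathcal K^{{\rm SO}(d)}$.

By Corollary~\ref{cor:local}, $\delta E/\delta k=2zk$ with $z\in\mathcal R$.
Restriction to the slice shows that $z\in\mathcal T$.
We may assume that $E$ has a definite degree $m>0$.
Then $mE\equiv k\cdot\delta E/\delta k=2Tz$ modulo total derivatives, so $E$ is equivalent to an element of~$\mathcal T$.
Conversely, if an element of~$\mathcal T$ equals $\D_xG$, then $G$ is invariant, and the slice gives a primitive in~$\mathcal T$.

If $\D_yE=0$ and $p\geqslant2$, we have just shown that $E=P+\D_xG$ with $P\in\mathcal T$ and $\D_yG=0$.
The last assertion follows by induction, since the sphere has no nonzero parallel one-forms.
\end{proof}

Noether's theorem~\cite{Olver} associates with $P\in\mathcal T$ the variational symmetry~$X_P$
with the characteristic $\epsilon n_x$, where $\epsilon=\delta P/\delta T$. On~$\mathcal L$ it acts by
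\[
X_Pk=\D_x(\epsilon k),\quad X_Pb=0,\quad X_PT=2T\D_x\epsilon+\epsilon T_1,\qquad\mbox{and}\quad [X_P,X_{P'}]=X_{X_PP'}.
\]
These formulas remain valid if $P$ and~$P'$ depend explicitly on~$x$.
For odd $s\geqslant1$, we write~$X_s$ for the symmetry with $\epsilon=T^{(s-1)/2}$. The symmetries~$X_s$ commute.

\section{Hopf flows}\label{sec:Hopf}

For nonconstant $f\in\C[\rho^{\pm1}]$, let $X^f$ be the evolutionary derivation of~$\mathcal R$ with $X^fT=fT_1$.
For $s\geqslant3$, the symmetry~$X_s$ acts on~$\mathcal R$ as~$X^f$ with $f=sT^{(s-1)/2}$.
The derivation $Z^f=X^f-f\D_x$, denoted by~$Z_s$ in this case, satisfies
\begin{gather}\label{eq:Z}
\frac{\delta}{\delta T}X^fP=Z^f\frac{\delta P}{\delta T},\qquad X^fP=T_1Z^f(P/T_1)+\D_x(fP).
\end{gather}
As in the theory of quasi-triviality~\cite{LZ}, we invert~$T_1$.
We then use the hodograph coordinates $x_i=(T_1^{-1}\D_x)^{i-1}T_1^{-1}$, which are the derivatives of~$x$ with respect to~$T$. In them
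\[
\mathcal R[T_1^{-1}]=\C[\rho^{\pm1},x_1^{\pm1},x_2,\dots],\qquad Z^f=-\sum_{i\geqslant1}\frac{{\rm d}^if}{{\rm d}T^i}\frac{\p}{\p x_i},
\]
and $Z^f$ commutes with $T_1^{-1}\D_x$.
An element of differential degree~$w$ is homogeneous of degree~$-w$ in the~$x_i$.
If $w\geqslant1$, each of its monomials contains a negative power of~$x_1$.
Looking at the most negative power, we see that $Z^f$ is injective in differential degree $w\geqslant1$.
Moreover, $Z_3=-3\p/\p x_1$ maps the part of $\mathcal T[T_1^{-1}]$ of differential degree $w\geqslant1$
bijectively onto the part of differential degree $w+1$.

In differential degree at least two, the kernel of $\delta/\delta T$ on~$\mathcal R$, and also on~$\mathcal T$, consists of total derivatives.
The first formula in~\eqref{eq:Z} thus gives the next lemma.

\begin{lemma}\label{lem:kernel}
If $P\in\mathcal R$ has differential degree at least two and $X^fP\in\D_x\mathcal R$, then $P\in\D_x\mathcal R$.
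The kernel of the map $\mathcal T/\D_x\mathcal T\to\mathcal R/\D_x\mathcal R$ induced by~$X^f$ is spanned by the powers of~$T$.
\end{lemma}

Put $\tilde X=X_3-T\D_x$. The following lemma excludes poles along the null cone $T=0$.

\begin{lemma}\label{lem:poles}
Let $U\in\mathcal K[T^{-1}]$ have weight~$p$, and let $\tilde XU-qT_1U\in\mathcal K$ for an integer $q<p$. Then $U\in\mathcal K$.
\end{lemma}

\begin{proof}
Write $U=W/T^m$ with $W\in\mathcal K$ and $m\geqslant1$. It suffices to show that $T$ divides~$W$.
Since $\tilde XT=2TT_1$, we have $X_3W=(q+2m)T_1W$ on the cone.

We follow the trajectory of~$X_3$ through a jet with $T=0$ and $T_1=1/c\ne0$.
Define $T_i(\tau)$ by $T=0$, $x_1=c-3\tau$ and $x_i={\rm const}$ for $i\geqslant2$, and solve the triangular linear system
\[
\dot k_j=\sum_{i=1}^{j+1}\binom{j+1}iT_i(\tau)k_{j+1-i}.
\]
The sequences $\D_x^i(k\cdot k)$ and $T_i(\tau)$ satisfy the same triangular linear system with the same initial values.
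So they coincide, and we have indeed obtained a trajectory.

Let $x_1$ tend to infinity along the ray through~$c$.
For $i\geqslant2$, the function~$T_i$ is homogeneous of degree~$-i$ and vanishes when $x_2=x_3=\dots=0$.
Hence $T_i=O(|x_1|^{-i-1})$.
We claim that $k_j=O(|x_1|^{-(j+1)/3})$.
In the derivative of $x_1^{(j+1)/3}k_j$, the term with $i=1$ cancels.
By induction on~$j$, the term with $i\geqslant2$ is $O(|x_1|^{-(2i+4)/3})$, which is integrable. This proves the claim.

It follows that $W=O(|x_1|^{-(p+2m)/3})$.
On the other hand, $W=Cx_1^{-(q+2m)/3}$ along the trajectory, so $C=0$.
The jets considered are dense in the cone, and $T$ is square-free. Hence $T$ divides~$W$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $t=2m+3\geqslant5$. Suppose that the classes $R_s\in\mathcal T_{s+t+1}/\D_x\mathcal T_{s+t}$, $s=3,5,\dots,t-2$, satisfy $X_3R_s=X_sR_3$.
Then there is $G\in\mathcal T_{t+1}$ such that $R_s=X_sG$ modulo total derivatives for all these~$s$.
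\end{lemma}

\begin{proof}
We treat each differential degree~$w$ separately. Since the weights are odd, $w$ is odd.
It suffices to solve $R_3=X_3G$, because Lemma~\ref{lem:kernel} then applies to $R_s-X_sG$.
Monomials of odd weight with at most two factors are total derivatives, and so are those with $w=1$.
As $R_3$ has weight $2m+7$, we may assume that $3\leqslant w\leqslant2m+1$.

First we solve the equations in $\mathcal T[T_1^{-1}]$.
Define $G$ of differential degree $w-1$ by $Z_3(G/T_1)=R_3/T_1$.
By the hypothesis and~\eqref{eq:Z}, $Z_s(R_3/T_1)-Z_3(R_s/T_1)=T_1^{-1}\D_xH$, where $H$ has differential degree~$w$.
Write $H=Z_3H'$.
Then $Z_3$ annihilates $Z_s(G/T_1)-R_s/T_1-T_1^{-1}\D_xH'$, which therefore vanishes.
Thus $X_sG-R_s\in\D_x\mathcal T[T_1^{-1}]$ for all the~$s$ in question.

Now let $T(x)$ be an analytic function with a nondegenerate critical point~$x_*$.
Parameterize it by $T=T_*+\sigma^2$ and $x=x_*+a_1\sigma+a_2\sigma^2+\cdots$, where $a_1\ne0$. Consider
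\[
I=\mathop{\rm res}\nolimits_{x=x_*}G\,{\rm d}x=\mathop{\rm res}\nolimits_{\sigma=0}\,(G/T_1)\,2\sigma\,{\rm d}\sigma.
\]
This is a polynomial in $T_*,a_1^{\pm1},a_2,\dots$, homogeneous of the odd degree $2-w$ in the~$a_l$.

We have $x_i=\sigma^{1-2i}(c_{i1}a_1+c_{i2}a_2\sigma+\cdots)$ with numerical coefficients~$c_{il}$.
If $x_i$ is assigned the order $1-2i$, then $T_i$ has order $2-i$ for $i\geqslant1$.
All terms of~$R_3$ have order at least $2-w$.
Since $G/T_1$ arises from $x_1R_3$ by integration in~$x_1$, its terms have order at least~$-w$.
Hence $I$ involves only $a_1,\dots,a_{w-1}$, and $w-1\leqslant2m$.

The flow~$X_s$ preserves~$I$, because neither~$R_s$ nor a total derivative has a residue.
This flow fixes~$T_*$ and moves $x(\sigma)$ with the velocity $-s(T_*+\sigma^2)^{(s-1)/2}$.
Taking $s=3,5,\dots,2m+1$ in turn, we find that $I$ does not depend on $a_2,a_4,\dots,a_{2m}$.
Finally, $I$ is unchanged by $\sigma\to-\sigma$, which reverses the signs of all the remaining~$a_l$.
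Since $I$ has odd degree, $I=0$.

Varying $T(x)$ by an arbitrary analytic function~$\psi$, we obtain $\mathop{\rm res}(z\psi\,{\rm d}x)=0$ for $z=\delta G/\delta T$.
So $z$ has no pole at any nondegenerate critical point, which means that $z\in\mathcal T$.
The function~$G$ is homogeneous of degree $\nu=(t+2-w)/2>0$ in $T,T_1,\dots$, so $G\equiv Tz/\nu$ modulo total derivatives.
We replace~$G$ by this polynomial.
Then $X_3G-R_3\in\mathcal T$ has zero variational derivative and belongs to~$\D_x\mathcal T$.
\end{proof}

\section{Space of anomalies}\label{sec:anomalies}

The anomalies of a charge of spin~$s$ lie in the first of the spaces
\[
\mathcal A_s=\mathcal O_{s+1,1}/(\D_x\mathcal O_{s,1}+\D_y\mathcal O_{s+1,0}),\qquad
\mathcal B_s=\mathcal I^1_{s+1}/(\D_x\mathcal I^1_s+\D_y\mathcal I^0_{s+1}).
\]

\begin{lemma}\label{lem:invariant}
For $s\geqslant1$, the space $\mathcal B_s$ is naturally isomorphic to the space of invariants in~$\mathcal A_s$.
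Likewise, $\mathcal I^1_p/\D_y\mathcal I^0_p$ is the space of invariants in $\mathcal O_{p,1}/\D_y\mathcal O_{p,0}$.
Moreover, $\mathcal B_1=\mathcal B_3=0$.
\end{lemma}

\begin{proof}
The complex $\mathcal O_{s,0}\to\mathcal O_{s+1,0}\oplus\mathcal O_{s,1}\to\mathcal O_{s+1,1}$ has the cohomology $0$, $\Sigma_s$, $\mathcal A_s$.
Its terms have no $(\g,{\rm O}(d))$-cohomology in positive degrees.
Neither has~$\Sigma_s$, since it is a trivial module and $\Lambda^i\C^d$ has no ${\rm O}(d)$-invariants for $i>0$.
By the long exact sequences, taking invariants commutes with taking the cohomology of the complex.
The same argument applies to $\mathcal O_{p,0}\to\mathcal O_{p,1}$, whose kernel is the trivial module~$\mathcal T_p$.

The last assertion is the counting of~\cite{GW,Pol77}.
The space $\mathcal I^1_2$ is spanned by $\D_x(b\cdot k)$.
The space $\mathcal I^1_4$ is spanned by $b\cdot k_3=\D_x(b\cdot k_2)$, $T\,b\cdot k_1$ and $T_1\,b\cdot k$, and we have
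\[
\D_x(T\,b\cdot k)=T\,b\cdot k_1+T_1\,b\cdot k,\qquad \D_y(k_1\cdot k_1)=2T\,b\cdot k_1-T_1\,b\cdot k.\qedhere
\]
\end{proof}

The spaces~$\mathcal B_s$ do not vanish in general. The following theorem replaces their vanishing.

\begin{theorem}\label{thm:rigid}
For every odd $s\geqslant1$, the map $X_3\colon\mathcal B_s\to\mathcal B_{s+3}$ is injective.
\end{theorem}

\begin{proof}
Let $F\in\mathcal I^1_{s+1}$ and $X_3F=\D_yE'+\D_xA'$ with $E'\in\mathcal I^0$ and $A'\in\mathcal I^1$.
We may assume that $F$ has a definite degree~$m$, which is necessarily odd.
If $m=1$, then $F$ is a multiple of $b\cdot k_s$ and is trivial. So let $m\geqslant3$.

\emph{Step 1: $F$ is trivial away from the null cone.}
We have $\tilde X\rho=T_1\rho$, $\tilde Xe=0$ and $[\tilde X,\p]=0$.
Thus $\tilde X$ acts on $\mathcal R\otimes\mathcal E$ through the first factor only.
Also $\tilde X(F/\rho)=(X_3F-\D_x(TF))/\rho$.
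Put $\mathcal N=\mathcal E^1/\D_y\mathcal E^0$.
The class of $F/\rho$ in $(\mathcal R_s\otimes\mathcal N)/\p$ is then annihilated by~$\tilde X$.

Choose a basis of the $\C[\p]$-module~$\mathcal R_s$ that consists of $r_0=\rho^s$ and elements~$r_i$, $i\geqslant1$, of differential degree at least two.
Write the class as $\sum r_i\otimes\nu_i$.
By Lemma~\ref{lem:kernel}, the elements $\rho^{s+3}$ and $\tilde Xr_i$, $i\geqslant1$, are part of a basis of~$\mathcal R_{s+3}$.
Furthermore, $\tilde Xr_0=\frac{2s}{s+3}\p\rho^{s+3}$.
In view of~\eqref{eq:free}, we conclude that $\nu_i=0$ for $i\geqslant1$ and $\p\nu_0=0$ in~$\mathcal N$.

Represent~$\nu_0$ by $B\in\mathcal E^1$. Its differential degree $s+1-m$ is odd.
So $\p B=\D_yC$, where $C\in\mathcal E^0$ also has odd differential degree.
Lemma~\ref{lem:KG}(ii) gives $C=\p C'$, whence $B=\D_yC'$ and $\nu_0=0$.
Averaging over $\rho\to-\rho$, we obtain
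\[
F=\D_yE+\D_xA,\qquad E\in\mathcal I^0[T^{-1}],\quad A\in\mathcal I^1[T^{-1}],
\]
where $E$ has weight $s+1$ and degree $m-1$.

\emph{Step 2: the variation of~$E$ along the level sets of~$T$ is regular.}
Since $\D_y(X_3E-E')$ is a total $x$-derivative, Corollary~\ref{cor:local} shows that $X_3E\equiv E'+P$ modulo~$\D_x$ for some $P\in\mathcal R$.
Put $Y=\delta E/\delta k$ and take the variational derivative of this relation:
\[
\tilde XY-2(k\cdot\D_xY)k=\frac{\delta E'}{\delta k}+2\frac{\delta P}{\delta T}k.
\]
As $\tilde Xk=T_1k$, the bivector $U=k\wedge Y$ satisfies $\tilde XU-T_1U=k\wedge\delta E'/\delta k$, which is polynomial.
The weight of~$U$ is $s+1>1$. By Lemma~\ref{lem:poles}, $U$ is polynomial.

\emph{Step 3: removal of the poles.}
On the set $k^+\ne0$ we use the coordinates~$T$ and $\theta=(k^+,k_\perp)$.
Let $c$ be the constant vector with $c\cdot k=k^+$.
For a vector~$v$ tangent to a level set of~$T$, we have $U(c,v)=k^+\,Y\cdot v$.
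Hence $\delta E/\delta\theta$ contains no negative powers of~$T$.
By the Helmholtz conditions, the Fr\'echet derivative of $\delta E/\delta T$ with respect to~$\theta$
is adjoint to that of $\delta E/\delta\theta$ with respect to~$T$.
So the terms of $\delta E/\delta T$ with negative powers of~$T$ do not depend on~$\theta$ or its derivatives.

Let $P_0\in\mathcal T[T^{-1}]$ be the restriction of~$E$ to the slice.
By the above, $\delta(E-P_0)/\delta k$ is regular for $k^+\ne0$.
It is ${\rm O}(d)$-equivariant and therefore regular for $k\ne0$. Since $d\geqslant2$, it is polynomial.
This remains true if we replace~$P_0$ by its component with the weight and the degree of~$E$.
Then $E-P_0$ is equivalent modulo~$\D_x$ to the polynomial
\[
E''=\frac1{m-1}\,k\cdot\frac{\delta(E-P_0)}{\delta k}\in\mathcal I^0.
\]
As $\D_yP_0=0$, we get $F-\D_yE''=\D_xA''$ with $A''\in\mathcal I^1[T^{-1}]$.
The polynomials~$T$ and~$T_1$ are coprime, so $\D_x$ increases the order of a pole along $T=0$.
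Hence $A''$ is polynomial, and $F$ is trivial in~$\mathcal B_s$.
\end{proof}

\section{Quantum conservation laws}\label{sec:quantum}

We expand around the free massless field~$\pi$ with the action~$S_0$. The parameter~$\hbar$ counts loops.
Fix Epstein--Glaser time-ordered products~$\mathsf T$ that are Poincar\'e and ${\rm O}(d)$ covariant
and scale homogeneously up to logarithms~\cite{HW}.
No infrared problem arises, since the interaction is cut off and only local identities are used.
Adjoin odd antifields~$\pi^*$ of biweight $(1,1)$.
The functional $\int\pi^*\cdot Y$ represents the evolutionary vector field with the characteristic~$Y$.

Our first input is the anomalous Ward identity~\cite{BD,FR,Hollands}, in the general form proved in~\cite{Frob}.
For every even local functional~$F$ with compactly supported coefficients,
\begin{gather}\label{eq:AWI}
\begin{split}
&\mathsf s_0\mathsf T\big[{\rm e}^{{\rm i}F/\hbar}\big]=\frac{\rm i}\hbar\mathsf T\big[\mathsf M(F)\otimes{\rm e}^{{\rm i}F/\hbar}\big],\\
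&\mathsf M(F)=\mathsf s_0F+\frac12(F,F)+\sum_{m\geqslant1}\frac1{m!}\Delta_m(F^{\otimes m}),\qquad \mathsf M'(F)\mathsf M(F)=0.
\end{split}
\end{gather}
Here $\mathsf s_0$ is the Koszul differential of the free equation and $(\cdot,\cdot)$ is the antibracket.
The anomaly maps~$\Delta_m$ are local, graded symmetric and of order~$\hbar$, and they lower the number of antifields by one.
They inherit the covariance and scaling of~$\mathsf T$, so they commute with ${\rm O}(d)$ and preserve the biweights of functionals.
The last equation in~\eqref{eq:AWI} is the Wess--Zumino consistency condition~\cite{WZ}.
It says that the Taylor coefficients of~$\mathsf M$ form an $L_\infty$-algebra.

By locality, these operations descend to densities modulo total divergences,
with coefficients that are constant or depend on~$x$.
One multiplies each argument by a cutoff and drops the terms containing derivatives of the cutoffs.
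The $\hbar^l$ part of~$\Delta_m$ lowers the total degree in $(\pi,\pi^*)$ by $2(m-1+l)$.
Hence all the sums below are finite at each order in~$\hbar$ and each degree in~$\pi$.

Let $\mathcal X_s$ be the space of evolutionary vector fields with characteristics of biweight $(s,0)$.
Let $\mathcal F_s$ be the space of densities of biweight $(s+1,1)$ modulo total divergences.
Take an ${\rm O}(d)$-invariant interaction $V\in\mathcal F_0[[\hbar]]$ with $V\equiv S-S_0\bmod\hbar$.
It contains no antifields, so $\mathsf M(V)=0$.
The derivatives $\mathsf M'(V)$ and $\mathsf M''(V)$ define a map $\Omega\colon\mathcal X_s[[\hbar]]\to\mathcal F_s[[\hbar]]$,
a bracket $[X,Y]_\hbar$ of vector fields, and an action $X\cdot F$ of vector fields on functionals.
All three are $\C[[\hbar]]$-linear in each argument and ${\rm O}(d)$-equivariant, and spins add under the last two.
Densities with two antifields contain at least two units of $y$-weight, so they do not occur in these biweights.
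With suitable signs, expanding the consistency condition at~$V$ therefore gives the following properties.
\begin{itemize}\itemsep=0ex
\item[(A)] Modulo~$\hbar$, $\Omega X=X(S)$, $[X,Y]_\hbar=[X,Y]$ and $X\cdot F=X(F)$.
\item[(B)] $\Omega[X,Y]_\hbar=X\cdot\Omega Y-Y\cdot\Omega X$.
\item[(C)] If $\Omega X$, $\Omega Y$ and $\Omega W$ vanish modulo~$\hbar^m$, then $X$, $Y$ and~$W$ satisfy the Jacobi identity modulo~$\hbar^m$.
\end{itemize}
Modulo~$\hbar$, the cokernel of~$\Omega$ is~$\mathcal A_s$.
By Noether's theorem, its kernel is~$\Sigma_s$ for $s\geqslant1$ and~$\g$ for $s=0$.

A \emph{quantum charge} of spin~$s$ is an element $Q\in\mathcal X_s[[\hbar]]$ with $\Omega Q=0$.
In this case, for a test function~$\chi$ we have $\Omega(\chi Q)=\int\chi(\D_yJ+\D_x\Theta)$ with some densities~$J$ and~$\Theta$.
Identity~\eqref{eq:AWI} then says that the corresponding renormalized interacting fields satisfy $\p_yJ+\p_x\Theta=0$ on shell,
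wherever the interaction cutoff equals one.
The bracket is the contact term in the Ward identity with two insertions, and it represents the commutator of charges.

We call~$V$ a \emph{renormalization} of the model if each element of~$\g$ is the classical limit of a quantum charge.
The existence of such~$V$ is well known in other schemes~\cite{BBBCD,BZL}. We include a proof for the present one.

\begin{lemma}\label{lem:ren}
Renormalizations exist.
\end{lemma}

\begin{proof}
Suppose that each $\zeta\in\g$ has a lift~$\hat\zeta$ with $\Omega\hat\zeta\equiv0\bmod\hbar^m$.
Two lifts differ by a combination of lifts with coefficients in $\hbar\C[[\hbar]]$, plus a multiple of~$\hbar^m$.
So the $\hbar^m$ coefficient of $\Omega\hat\zeta$ has a class in~$\mathcal A_0$ that does not depend on the lift.
By~(B), these classes form an ${\rm O}(d)$-equivariant cocycle of~$\g$.
If it equals $\zeta\mapsto\zeta(F)$ with $F$ ${\rm O}(d)$-invariant, then replacing~$V$ by $V-\hbar^mF$ advances the induction.
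It remains to check that $H^1(\g,\mathcal A_0)$ has no ${\rm O}(d)$-invariants.

Write $\Gamma(W)$ for the formal sections of the homogeneous bundle with fibre~$W$.
Shapiro's lemma gives $H^i(\g,\Gamma(W))=H^i(\mathfrak{so}(d),W)$.
The space~$\mathcal A_0$ is the direct sum of two modules.
The first is the cokernel of the Killing operator $\Gamma(\C^d)\to\Gamma(S^2\C^d)$, whose kernel is~$\g$.
Its first cohomology is controlled by $H^1(\mathfrak{so}(d),S^2\C^d)$, $H^2(\mathfrak{so}(d),\C^d)$ and $H^3(\g,\g)$.
All three vanish, except for the first one when $d=2$, and that one is odd under reflections.
The second module consists of two-forms modulo closed ones, that is, of closed three-forms.
Its first cohomology is controlled by $H^1(\mathfrak{so}(d),\Lambda^3\C^d)=0$ and by invariant four-forms, which vanish.
\end{proof}

From now on, $V$ is an arbitrary renormalization, and $\hat\g$ is its Lie algebra of quantum charges of spin zero.
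Since $\hat\g/\hbar\hat\g=\g$, this algebra is perfect.

\begin{lemma}\label{lem:auto}
Let $s\geqslant1$, $Y\in\mathcal X_s[[\hbar]]$ and $\Omega Y=\hbar^m\eta+O(\hbar^{m+1})$.
Then $[\hat\g,Y]_\hbar\equiv0\bmod\hbar^m$.
If $Y$ is ${\rm O}(d)$-invariant, the class of~$\eta$ lies in~$\mathcal B_s$.
If this class is zero, an ${\rm O}(d)$-invariant correction of order~$\hbar^m$ to~$Y$ removes~$\eta$.
\end{lemma}

\begin{proof}
By~(B) and~(C), $\hat\g$ acts on the solutions of $\Omega Y\equiv0$ considered modulo~$\hbar^m$.
The leading coefficient of such a solution is a classical charge, which commutes with~$\g$ by Proposition~\ref{pro:classical}.
So $\hat\g$ strictly raises the order in~$\hbar$. Being perfect, it acts trivially.
Thus $[\hat\zeta,Y]_\hbar=\hbar^mW$, and (B) gives $\zeta(\eta)\equiv W(S)\bmod\hbar$.
The class of~$\eta$ is therefore $\g$-invariant, and Lemma~\ref{lem:invariant} applies.
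The last assertion follows by averaging over ${\rm O}(d)$.
\end{proof}

\begin{theorem}\label{thm:existence}
For every $N\geqslant3$ and every odd $s\geqslant1$, there is a quantum charge~$Q_s$ with the classical limit~$X_s$.
These charges commute with each other and with~$\hat\g$.
\end{theorem}

\begin{proof}
Since $\mathcal B_1=\mathcal B_3=0$, Lemma~\ref{lem:auto} produces ${\rm O}(d)$-invariant charges~$Q_1$ and~$Q_3$.
Let $t\geqslant5$ be odd.
Suppose that ${\rm O}(d)$-invariant charges $Q_3,\dots,Q_{t-2}$ commuting with~$Q_3$ have been constructed to all orders.
By induction on~$m$, we find an ${\rm O}(d)$-invariant $Y\equiv X_t\bmod\hbar$ such that
\begin{gather}\label{eq:induction}
\Omega Y\equiv0,\qquad [Q_s,Y]_\hbar\equiv0\pmod{\hbar^m},\qquad s=3,5,\dots,t-2.
\end{gather}
For $m=1$ we take $Y=X_t$.

Assume~\eqref{eq:induction}, and write $\Omega Y=\hbar^m\eta+O(\hbar^{m+1})$ and $[Q_3,Y]_\hbar=\hbar^mW$.
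Property~(B) gives $X_3(\eta)\equiv W(S)\bmod\hbar$.
So the class of~$\eta$ in~$\mathcal B_t$ is annihilated by~$X_3$, and it is zero by Theorem~\ref{thm:rigid}.
After a correction of order~$\hbar^m$, we have $\Omega Y\equiv0\bmod\hbar^{m+1}$, and \eqref{eq:induction} still holds.

By~(B), the $\hbar^m$ coefficient of $[Q_s,Y]_\hbar$ is now a classical charge.
By Proposition~\ref{pro:classical}, it equals $X_{R_s}$ with $R_s\in\mathcal T_{s+t+1}$.
The Jacobi identity for $Q_3$, $Q_s$ and~$Y$ holds modulo~$\hbar^{m+1}$, and $[Q_3,Q_s]_\hbar=0$.
Hence $X_3R_s=X_sR_3$ modulo total derivatives.
Take $G$ from Lemma~\ref{lem:cocycle}.
Then $Y-\hbar^mX_G$ satisfies~\eqref{eq:induction} with $m+1$ in place of~$m$.
The corrections converge $\hbar$-adically to the required~$Q_t$.

It remains to check the other commutators.
A quantum charge of positive even spin that commutes with~$Q_3$ is zero.
Indeed, its leading coefficient would be a nonzero class of odd weight annihilated by~$X_3$, contrary to Lemma~\ref{lem:kernel}.
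Next, $[Q_1,Q_3]_\hbar=0$ because $\Sigma_4=0$.
By~(C), each $[Q_s,Q_t]_\hbar$ commutes with~$Q_3$. It has even spin and therefore vanishes.
Commutation with~$\hat\g$ follows from Lemma~\ref{lem:auto}.
\end{proof}

\section{One-loop anomaly and completeness}\label{sec:complete}

For $P\in\mathcal T_p$ and an arbitrary function~$\chi(x)$, the vector field $X_{\chi P}$ is a classical symmetry.
Integrating by parts, we write the $\hbar$ coefficient of $\Omega X_{\chi P}$ on~$\mathcal L$ as $\int\chi\,\mathsf a(P)$.
This defines $\mathsf a(P)\in\mathcal O_{p,1}/\D_y\mathcal O_{p,0}$.
We also write $\mathsf a(\chi P)$ for the functional $\int\chi\,\mathsf a(P)$.
At order~$\hbar$, property~(B) gives
\begin{gather}\label{eq:oneloop}
\mathsf a(X_GH)=X_G\mathsf a(H)-X_H\mathsf a(G)
\end{gather}
for $x$-dependent differential polynomials~$G$ and~$H$ in~$T$.
The same property, applied to an element of~$\hat\g$ and to~$X_{\chi P}$, shows that $\mathsf a(P)$ is invariant.
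By Lemma~\ref{lem:invariant}, both $\mathsf a(P)$ and the identity~\eqref{eq:oneloop} can be read in $\mathcal I^1/\D_y\mathcal I^0$.
In particular, $\mathsf a(T)=\beta\,\D_x(n_x\cdot n_y)$ for a constant~$\beta$.

This is the one-loop trace anomaly, and our second input is its value:
\emph{$\beta$ is a nonzero multiple of $N-2$}.
Indeed, $\beta$ is the coefficient in the anomaly of the scaling $x\p_x$.
It is proportional to the one-loop renormalization-group coefficient, which is given by the Ricci curvature of the target~\cite{CDDR,Friedan,Pol75}.

We restrict invariant densities to fields that take values in a geodesic, by setting $k_j=(\D_x^j\rho)e$ and $b=e$ with a constant unit vector~$e$.
By~\eqref{eq:rules}, this annihilates $\D_y\mathcal I^0$.
It also commutes with~$\D_x$ and with all~$X_G$, where $X_G\rho=\D_x(\epsilon\rho)$.
The restriction $\alpha(P)$ of $\mathsf a(P)$ is an odd polynomial in $\rho,\D_x\rho,\dots$ with the same weight as~$P$.

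\begin{lemma}\label{lem:oneloop}
$\alpha(P)=\beta\sum_j(\p P/\p T_j)\,\D_x^{j+1}\rho$ for every $P\in\mathcal T$.
\end{lemma}

\begin{proof}
Integrated against~$\chi$, the right-hand side equals $-\beta X_{\chi P}\int\rho\ln\rho\,{\rm d}x$, so it satisfies~\eqref{eq:oneloop}.
Hence so does the difference~$c(P)$ of the two sides. This difference is odd in~$\rho$, and $c(1)=c(T)=0$.
If $c(G)=0$ for some $G\in\mathcal T$, then \eqref{eq:oneloop} with arbitrary~$\chi$ shows that
$c$ commutes with the derivations $X_{x^lG}|_{x=0}$, $l\geqslant0$.

First take $G=T$ and put $L_j=X_{x^{j+1}T}|_{x=0}$ for $j\geqslant1$.
The operator~$L_j$ lowers the weight by~$j$.
It annihilates $\D_x^i\rho$ for $i<j$ and sends $\D_x^j\rho$ to $(j+1)!\,\rho$.
Therefore, a polynomial annihilated by all the~$L_j$ depends only on~$\rho$.
This applies to $c(T^l)$, which is thus a multiple of~$\rho^{2l}$. Being odd, it vanishes.

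Let $\gamma(P)$ be the value of~$c(P)$ on the constant function $\rho=1$. We claim that $\gamma=0$.
By the above, $c$ commutes with $Y_h=X_{xG}|_{x=0}$ for each polynomial $G(T)$, where $h=G'$.
We have $Y_h\D_x^j\rho=(j+1)\D_x^j(h\rho)$.
So $\gamma\circ Y_h=0$ whenever $h(1)=0$.

Let $M$ be a product of $l\geqslant1$ factors~$T_i$ with $i\geqslant1$, of differential degree~$w$, and let $\varphi\in\C[T]$. Then
\[
Y_h(\varphi M)=\big(2Th\varphi'+2(w+l)Th'\varphi+(w+2l)h\varphi\big)M+\cdots,
\]
where the omitted terms have the same differential degree and more than~$l$ such factors.
Subtracting the coefficient of~$M$ for the pair $(T-1,T\varphi)$ from that for $(h,\varphi)=(T(T-1),\varphi)$ gives $2(w+l-1)T(T-1)\varphi$.
For $h=T-1$, the coefficient takes the values $-(w+2l)\varphi(0)$ at $T=0$ and $2(w+l)\varphi(1)$ at $T=1$.
Hence the coefficients with $h(1)=0$ span~$\C[T]$.
Descending induction on $l\leqslant w$ shows that $\gamma(\varphi M)=0$. Since also $\gamma(T^l)=0$, the claim follows.

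If $c\ne0$, choose~$P$ of minimal weight~$p$ with $c(P)\ne0$.
Then $L_jc(P)=c(L_jP)=0$ for all $j\geqslant1$, and so $c(P)=\gamma(P)\rho^p=0$. This is a contradiction.
\end{proof}

Exchanging~$x$ and~$y$ in Theorem~\ref{thm:existence} gives charges~$\bar Q_s$.
A general translation-invariant quantum charge is a vector field annihilated by $\Omega=\mathsf M'(V)$,
and it is a sum of components of definite biweight.
It is called trivial if it is the image under $\mathsf M'(V)$ of a functional with two antifields.

\begin{theorem}\label{thm:main}
For every $N\geqslant3$ and every renormalization, the Lie algebra of translation-invariant quantum charges
of the ${\rm O}(N)$ sigma model, modulo trivial ones, is
\[
\hat\g\oplus\bigoplus_{s=1,3,5,\dots}\big(\C[[\hbar]]\,Q_s\oplus\C[[\hbar]]\,\bar Q_s\big),
\]
and all the charges~$Q_s$ and~$\bar Q_s$ are central.
\end{theorem}

\begin{proof}
Let $Q\ne0$ have biweight $(s,0)$ with $s\geqslant1$.
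After division by a power of~$\hbar$, its classical limit is $X_P\ne0$ with $P\in\mathcal T_{s+1}$.
The equation $\Omega Q=0$ implies that $\mathsf a(P)$ vanishes in~$\mathcal A_s$, and hence in~$\mathcal B_s$.
So $\alpha(P)$ is a total derivative.
By Lemma~\ref{lem:oneloop}, $\alpha(P)=\beta X^fP$ with $f=1/(2\rho)$.
Since $\beta\ne0$, Lemma~\ref{lem:kernel} shows that $s$ is odd and that $X_P$ is a multiple of~$X_s$.
Subtracting the corresponding multiple of~$Q_s$ and repeating, we get $Q\in\C[[\hbar]]Q_s$.
The biweights $(0,s)$ are treated in the same way.

Now let the biweight be $(p,q)$ with $p,q\geqslant1$.
A nontrivial classical charge has a characteristic that does not vanish on~$\mathcal L$~\cite{BBH,Olver}.
The part~$Y$ of lowest degree in the fields of its restriction to~$\mathcal L$ would satisfy $\D_x\D_yY=0$ on the equation $\pi_{xy}=0$.
This is impossible, because on that equation $\D_x$ is injective on densities of positive $x$-weight,
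and $\D_y$ is injective on those of positive $y$-weight.
So all classical charges of this biweight are trivial, and, order by order, so are all quantum ones.
In particular, $[Q_s,\bar Q_t]_\hbar$ is trivial.
The other commutators vanish by Theorem~\ref{thm:existence}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Counting arguments require the space of anomalies to be small, and this fails beyond the first few spins.
We have used counting only for the spins one and three.
For the higher spins, the consistency condition makes the leading anomaly invariant under the spin-three flow,
and such an anomaly is trivial by Theorem~\ref{thm:rigid}.
Away from the null cone, this comes down to the absence of invariant conservation laws of even spin for a Klein--Gordon system.
On the cone, it follows from the decay of derivatives along rarefaction waves of the Hopf equation.

The consistency argument works only while the new charge commutes with~$Q_3$ up to the order considered.
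Lemma~\ref{lem:cocycle} restores this commutation at each order, and it does so using all the lower charges.
This is why the induction runs over the spin as well as over the number of loops.
No Feynman diagram has to be evaluated for existence.
For completeness, the consistency condition reduces the relevant part of every one-loop anomaly to the single constant~$\beta$.

All our statements concern formal power series in the coupling.
They do not address nonperturbative corrections to the continuity equations, or charges that are nonlocal or depend explicitly on the coordinates.
We have also not treated the commuting classical charges of sigma models on symmetric spaces of higher rank~\cite{EHMM,EKMY}.
There the Hopf equation is replaced by a system of hydrodynamic type,
and analogues of Lemma~\ref{lem:cocycle} and Theorem~\ref{thm:rigid} remain to be found.

\begin{thebibliography}{99}\footnotesize\itemsep=0ex

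\bibitem{BBH}
Barnich G., Brandt F. and Henneaux M., Local BRST cohomology in the antifield formalism. I. General theorems, {\it Comm. Math. Phys.} {\bf 174} (1995), 57--91.

\bibitem{BBBCD}
Becchi C., Blasi A., Bonneau G., Collina R. and Delduc F., Renormalizability and infrared finiteness of non-linear $\sigma$-models: a regularization-independent analysis for compact coset spaces, {\it Comm. Math. Phys.} {\bf 120} (1988), 121--148.

\bibitem{BD}
Brennecke F. and D\"utsch M., Removal of violations of the Master Ward Identity in perturbative QFT, {\it Rev. Math. Phys.} {\bf 20} (2008), 119--172.

\bibitem{BZL}
Br\'ezin E., Zinn-Justin J. and Le Guillou J.C., Renormalization of the nonlinear $\sigma$ model in $2+\epsilon$ dimensions, {\it Phys. Rev. D} {\bf 14} (1976), 2615--2621.

\bibitem{CDDR}
Carfora M., Dappiaggi C., Drago N. and Rinaldi P., Ricci flow from the renormalization of nonlinear sigma models in the framework of Euclidean algebraic quantum field theory, {\it Comm. Math. Phys.} {\bf 374} (2020), 241--276.

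\bibitem{EHMM}
Evans J.M., Hassan M., MacKay N.J. and Mountain A.J., Local conserved charges in principal chiral models, {\it Nuclear Phys. B} {\bf 561} (1999), 385--412, arXiv:hep-th/9902008.

\bibitem{EKMY}
Evans J.M., Kagan D., MacKay N.J. and Young C.A.S., Quantum, higher-spin, local charges in symmetric space sigma models, {\it J. High Energy Phys.} {\bf 01} (2005), 020, arXiv:hep-th/0408244.

\bibitem{FL}
Fateev V.A. and Litvinov A.V., Integrability, duality and sigma models, {\it J. High Energy Phys.} {\bf 11} (2018), 204, arXiv:1804.03399.

\bibitem{FF}
Feigin B. and Frenkel E., Integrals of motion and quantum groups, in {\it Integrable systems and quantum groups}, Lecture Notes in Math., Vol.~1620, Springer, Berlin, 1996, pp.~349--418.

\bibitem{FR}
Fredenhagen K. and Rejzner K., Batalin--Vilkovisky formalism in perturbative algebraic quantum field theory, {\it Comm. Math. Phys.} {\bf 317} (2013), 697--725.

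\bibitem{Friedan}
Friedan D., Nonlinear models in $2+\varepsilon$ dimensions, {\it Ann. Physics} {\bf 163} (1985), 318--419.

\bibitem{Frob}
Fr\"ob M.B., Anomalies in time-ordered products and applications to the BV--BRST formulation of quantum gauge theories, {\it Comm. Math. Phys.} {\bf 372} (2019), 281--341, arXiv:1803.10235.

\bibitem{Fuks}
Fuks D.B., {\it Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{GW}
Goldschmidt Y.Y. and Witten E., Conservation laws in some two-dimensional models, {\it Phys. Lett. B} {\bf 91} (1980), 392--396.

\bibitem{Hollands}
Hollands S., Renormalized quantum Yang--Mills fields in curved spacetime, {\it Rev. Math. Phys.} {\bf 20} (2008), 1033--1172.

\bibitem{HW}
Hollands S. and Wald R.M., Existence of local covariant time ordered products of quantum fields in curved spacetime, {\it Comm. Math. Phys.} {\bf 231} (2002), 309--345.

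\bibitem{KMS}
Komatsu S., Mahajan R. and Shao S.-H., An index for quantum integrability, {\it SciPost Phys.} {\bf 7} (2019), 065, arXiv:1907.07186.

\bibitem{LSp}
Litvinov A.V. and Spodyneiko L.A., On dual description of the deformed $O(N)$ sigma model, {\it J. High Energy Phys.} {\bf 11} (2018), 139, arXiv:1804.07084.

\bibitem{LZ}
Liu S.-Q. and Zhang Y., On quasi-triviality and integrability of a class of scalar evolutionary PDEs, {\it J. Geom. Phys.} {\bf 57} (2006), 101--119.

\bibitem{LS78}
Lowenstein J.H. and Speer E.R., Existence of conserved currents in the perturbative sine-Gordon and massive Thirring models, {\it Comm. Math. Phys.} {\bf 63} (1978), 97--112.

\bibitem{LS79}
Lowenstein J.H. and Speer E.R., Conservation of local currents in the quantum chiral model, {\it Nuclear Phys. B} {\bf 158} (1979), 397--409.

\bibitem{Luscher}
L\"uscher M., Quantum non-local charges and absence of particle production in the two-dimensional non-linear $\sigma$-model, {\it Nuclear Phys. B} {\bf 135} (1978), 1--19.

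\bibitem{Olver}
Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{OP}
Opanasenko S. and Popovych R.O., Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation, {\it J. Math. Phys.} {\bf 61} (2020), 101515.

\bibitem{Parke}
Parke S., Absence of particle production and factorization of the $S$-matrix in $1+1$ dimensional models, {\it Nuclear Phys. B} {\bf 174} (1980), 166--182.

\bibitem{Pohl}
Pohlmeyer K., Integrable Hamiltonian systems and interactions through quadratic constraints, {\it Comm. Math. Phys.} {\bf 46} (1976), 207--221.

\bibitem{Pol75}
Polyakov A.M., Interaction of Goldstone particles in two dimensions. Applications to ferromagnets and massive Yang--Mills fields, {\it Phys. Lett. B} {\bf 59} (1975), 79--81.

\bibitem{Pol77}
Polyakov A.M., Hidden symmetry of the two-dimensional chiral fields, {\it Phys. Lett. B} {\bf 72} (1977), 224--226.

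\bibitem{WZ}
Wess J. and Zumino B., Consequences of anomalous Ward identities, {\it Phys. Lett. B} {\bf 37} (1971), 95--97.

\bibitem{ZZ}
Zamolodchikov A.B. and Zamolodchikov Al.B., Factorized $S$-matrices in two dimensions as the exact solutions of certain relativistic quantum field theory models, {\it Ann. Physics} {\bf 120} (1979), 253--291.

\end{thebibliography}

\end{document}
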